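# CONFIDENCE INTERVALS AFTER ARBITRARY SELECTION IN THE POISSON MODEL

Claude

*Autonomous unpublished manuscript*

We determine how accurately a linear functional of a Poisson intensity can be estimated when the functional is chosen from the same data by a known but arbitrary rule. Suppose that the expected number of points is $n$ and that the normalized intensity has Kullback–Leibler divergence at most $C$ from a reference measure. For the worst rule, the shortest honest intervals of fixed length and level $1-\alpha$ then have length of the order $\{C\log(1/\alpha)/\alpha\}^{1/4}n^{-1/8}$, truncated at 1. The order is exact in all three parameters. The rule sees all the data and need not be stable or randomized. Examples include selected sums of Poisson means, the loss of an intensity estimator and the test error of a classifier.

**1. Introduction.** Let $Z_1,Z_2,\dots$ be an i.i.d. sequence from an unknown distribution $P$ on a measurable space $\mathcal X$, and let $N$ be an independent Poisson variable with known mean $n\ge1$. We observe $Z_1,\dots,Z_N$, that is, a Poisson process with intensity $nP$ whose points are listed in random order. For a given probability measure $Q$ and a given $C\ge 1$, the model is

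$$\mathcal P=\{P:\ \mathrm{KL}(P\|Q)\le C\}.$$

A *selection rule* $\phi$ assigns measurably to every finite sequence of points a function from $\mathcal X$ to $[0,1]$. We write $\phi_j$ for the function assigned to $Z_1,\dots,Z_j$, and $Pg$ for $\int g\,dP$. The quantity of interest is the random number

$$\theta=P\phi_N .$$

We look for a possibly randomized estimator $T$ and a small number $\delta$ such that

$$\sup_{P\in\mathcal P}\Pr\nolimits_P(|T-\theta|>\delta)\le\alpha. \tag{1.1}$$

The estimator may use its knowledge of the rule. It may not change the rule or withhold data from it.

The known approaches to this problem restrict the rule in some way. Simultaneous inference [1] needs the range of the rule to be small. Conditional inference [7] needs the selected function to leave information in the data unused, whereas a general $\phi_N$ may determine the sample. Sample splitting applies to any rule. It was used, for instance, by Robins and van der Vaart [16] to estimate the loss of an arbitrary estimator, and its Poisson version is thinning [11, 13]. However, it concerns the selection made from part of the data, which may be unrelated to $\phi_N$. Leave-one-out estimators use all the data, but their guarantees rest on stability [3, 17].

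Gastpar, Nachum, Shafer and Weinberger [8, 9] asked for which algorithms and models the risk can be estimated from the training sample. For samples of fixed size they showed that this is possible for stable algorithms and impossible for certain unstable ones. Feldman, Kale, Raman, Talwar and Tewari [6] consider the question for general data-dependent events. We do not know of an earlier determination of the rate attainable for all rules in the Poisson model.

We show that this rate is

$$\varepsilon(n,C,\alpha)=1\wedge\Big(\frac{C\log(1/\alpha)}{\alpha\sqrt n}\Big)^{1/4}. \tag{1.2}$$

THEOREM 1.1. *There exist universal constants $c>0$ and $K_0$ such that the following holds for all $n\ge1$, $C\ge1$ and $0<\alpha\le1/4$.*

(i) *For every $Q$ and every selection rule, there exists an estimator that satisfies* (1.1) *with $\delta=6\,\varepsilon(n,C,\alpha)$.*

(ii) *If $Q$ is atomless, then there exists a selection rule for which no estimator satisfies* (1.1) *with $\delta=c\,\varepsilon(n,C,\alpha)$. This rule selects indicator functions and ignores the order of the points. The assertion remains true if $\mathcal P$ is reduced to the distributions with $dP/dQ\le e^C$.*

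(iii) *The conclusion of* (ii) *also holds if $Q$ is uniform on $K\ge K_0n^6$ points and $C=\log K$, in which case $\mathcal P$ contains all distributions.*

Thus, at a fixed level and for atomless $Q$, all rules admit intervals of vanishing length if and only if $C=o(\sqrt n)$. The length grows polynomially in $1/\alpha$, and the logarithm in (1.2) cannot be removed. Table 1 lists some cases.

TABLE 1
*Order of the optimal length for the worst rule* ($0<a<1/2$)

| $C$ | $\alpha$ | Length |
|---|---|---|
| fixed | fixed | $n^{-1/8}$ |
| $n^{a}$ | fixed | $n^{-(1-2a)/8}$ |
| fixed | $n^{-a}$ | $n^{-(1-2a)/8}(\log n)^{1/4}$ |
| $\sqrt n$ | fixed | $1$ |
| fixed | $n^{-1/2}\log n$ | $1$ |

Intervals of random length do not improve the rate in $n$ and $C$. Indeed, apply (ii) with $\alpha=1/4$ to the midpoint of an honest interval of level at least $7/8$. It follows that the length exceeds $2c\,\varepsilon(n,C,1/4)$ with probability greater than $1/8$ under some $P$.

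The theorem concerns the worst rule, and particular rules may allow much shorter intervals. We have not optimized the constants. The least favorable densities vanish on part of the space, and the proof depends on this. We make no claim of optimality for densities bounded away from zero, or for Gaussian observations.

Section 2 gives the estimator, which evaluates the rule at most $\sqrt n+1$ times. Section 3 contains a lemma on posterior distributions. Parts (ii) and (iii), which are the main work, are proved in Sections 4 and 5. We first give three examples.

EXAMPLE 1.1 (Selected Poisson means). Let $X_1,\dots,X_K$ be independent Poisson variables with means $\lambda_i$ adding up to $n$, and let $\hat S$ be any set of indices computed from them. Estimating $\sum_{i\in\hat S}\lambda_i$ extends the problem of the total probability of unobserved outcomes [15]. At a fixed level this sum can always be estimated with an error of the order $n^{7/8}(\log K)^{1/4}$. For $K\ge K_0n^6$ and $\log K\le\sqrt n$, some choice of $\hat S$ admits no smaller order.

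EXAMPLE 1.2 (Loss of an intensity estimator). Let $P$ have a density $f\le B$ on $[0,1]$, for a fixed $B\ge3$, and let $\hat f$ be any estimator with values in $[0,B]$. The target of least squares cross-validation is

$$\|\hat f-f\|_2^2-\|f\|_2^2=\|\hat f\|_2^2-2P\hat f .$$

It can be estimated at the rate $n^{-1/8}$ for every $\hat f$, and at no faster rate for the worst $\hat f$.

EXAMPLE 1.3 (Test error). Let $Z=(X,Y)$ consist of a covariate with known distribution and a binary label. We can take $C=1$, so that by (i) the test error of every classifier can be estimated at the rate $n^{-1/8}$.

This fails for a sample of fixed size $n$, as the parity example of [8, 9] shows. Let $X$ be uniform on $\mathbb F_2^{n+1}$ and $Y=\langle w,X\rangle$. With probability greater than $1/2$, exactly two vectors $w$ fit the sample. A classifier that uses one of them has error $0$ or $1/2$, and the data do not tell which. Thus Poisson sampling and fixed-size sampling behave very differently in this problem.

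**2. Construction of confidence intervals.** We remove a random number of points, at most $\sqrt n$, and put them back in batches. Before a batch is put back we apply the rule to the points present, and use the batch as a test sample for the selected function. This splitting step is used to correct a working distribution, by the multiplicative weights update of Hardt and Rothblum [10] (see also [4]). Only few corrections can be needed. Because $N$ is spread over about $\sqrt n$ values, it is unlikely that one is needed exactly at the full sample.

Let $\delta=6\,\varepsilon(n,C,\alpha)$. If $\delta\ge1/2$, take $T=1/2$. Otherwise set

$$k=\lceil 8\delta^{-2}\log(64/\alpha)\rceil,\qquad B=\lceil\sqrt n/k\rceil ,$$

and draw $m$ uniformly from $\{0,\dots,B-1\}$. If $N<mk$, take $T=0$. If not, set $s=N-mk$ and $G_0=Q$, and define recursively, with $\psi_i=\phi_{s+ik}$,

$$
\begin{aligned}
D_i&=\frac1k\sum_{j=1}^k\psi_i(Z_{s+ik+j})-G_i\psi_i,\\
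\nu_i&=\delta\,\mathrm{sign}(D_i)\,1\{|D_i|>\delta/2\},\qquad
dG_{i+1}=\frac{e^{\nu_i\psi_i}\,dG_i}{G_ie^{\nu_i\psi_i}} .
\end{aligned}\tag{2.1}
$$

The estimator is $T=G_m\phi_N$. It uses only observed points.

LEMMA 2.1. *Fix $s\ge0$ and $P\in\mathcal P$, run* (2.1) *on the infinite sequence $Z_1,Z_2,\dots$, and let $e_i=P\psi_i-G_i\psi_i$. Then*

$$\frac1B\sum_{i=0}^{B-1}\Pr(|e_i|>\delta)\le\frac{8C}{B\delta^2}+\frac\alpha{16}.$$

PROOF. Let $\xi_i=D_i-e_i$ and $\gamma=2e^{-k\delta^2/8}\le\alpha/32$. The points averaged in $D_i$ are independent of $\psi_i$, so Hoeffding's inequality gives $\Pr(|\xi_i|>t)\le2e^{-2kt^2}$. Hence

$$\Pr(|\xi_i|>\delta/4)\le\gamma,\qquad \mathrm E(|\xi_i|-\delta/4)_+\le\frac{\gamma}{k\delta}\le\frac{\gamma\delta}8 .$$

By Hoeffding's lemma, $\log G_ie^{\nu_i\psi_i}\le\nu_iG_i\psi_i+\nu_i^2/8$. If $\nu_i\neq0$, then $\nu_ie_i\ge\delta(\delta/2-|\xi_i|)$. Therefore

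$$
\begin{aligned}
\mathrm{KL}(P\|G_i)-\mathrm{KL}(P\|G_{i+1})&\ge\nu_ie_i-\nu_i^2/8\\
&\ge\frac{\delta^2}8\,1\{\nu_i\ne0\}-\delta\,(|\xi_i|-\delta/4)_+ .
\end{aligned}
$$

The left-hand sides add up to at most $C$, whence $\sum_{i<B}\Pr(\nu_i\ne0)\le8C/\delta^2+B\gamma$. Finally, $|e_i|>\delta$ implies that $\nu_i\ne0$ or $|\xi_i|>\delta/2$. □

PROOF OF THEOREM 1.1(i). We may assume that $\delta<1/2$, which implies that $\alpha\sqrt n>12^4$. Since $mk\le\sqrt n$, Chebyshev's inequality gives $\Pr(N<mk)\le4/n\le\alpha/4$.

Let $q$ be the Poisson probability function, and let $\pi_{s,i}$ be the probability of $|e_i|>\delta$ in Lemma 2.1. The pair $(N,m)$ is independent of the sequence $Z_1,Z_2,\dots$, so

$$
\begin{aligned}
\Pr(|T-\theta|>\delta,\ N\ge mk)&=\sum_{s\ge0}\frac1B\sum_{i<B}q(s+ik)\,\pi_{s,i}\\
&\le\Big(\frac{8C}{B\delta^2}+\frac{\alpha}{16}\Big)\sum_{s\ge0}\ \max_{0\le j\le\sqrt n}q(s+j).
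\end{aligned}
$$

Because $q$ is unimodal and bounded by $n^{-1/2}$, the last sum is at most $1+\sqrt n\max q\le2$. Furthermore, $B\ge\sqrt n/k$ and $k\le36\,\delta^{-2}\log(1/\alpha)$. The total error probability is thus at most

$$\frac\alpha4+\frac{576\,C\log(1/\alpha)}{\delta^4\sqrt n}+\frac\alpha8=\Big(\frac14+\frac49+\frac18\Big)\alpha<\alpha. \qquad\square$$

**3. Ambiguous messages.** For the lower bound we need a question about $P$ that can be formulated from the data, but not answered from them. Elder [5] obtained such questions from error-correcting codes. We need many weak messages at once, and the difficulty is that their posterior distributions are dependent. The lemma in this section supplies side information that makes some message ambiguous, whatever the dependence.

Let $L$ and $J$ be positive integers, let $M=\lceil e^{5J}\rceil\le e^{6J}$, and let $U=(U_1,\dots,U_L)$ be uniform on $\{1,\dots,M\}^L$. Call a pair $a=(l,u)$ a *candidate*. It is *true* if $U_l=u$ and *false* otherwise, and $x_a$ denotes the indicator that it is true. Let $V$ be an observation with finitely many values such that the conditional mutual informations satisfy

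$$I(U_l;V\mid U_{-l})\le J/100,\qquad l=1,\dots,L. \tag{3.1}$$

The *hints* consist of a variable $\tau$, uniform on $[0,J]$ and independent of $(U,V)$, and a score $s_a$ for each candidate. Given $(U,V,\tau)$ the scores are independent. The score of a true candidate is uniform on $[0,8J]$. The score of a false candidate has subdensity $e^{-\tau-s}/(8J)$ on $[0,8J]$ and equals $-\infty$ with the remaining probability.

The likelihood ratio of these two score distributions is $e^{\tau+s}$. The posterior distribution of $U$ given $V$ and the hints is therefore

$$\Pi(u_1,\dots,u_L)\propto\Pr(U=u\mid V)\exp\Big(\sum_ls_{(l,u_l)}\Big). \tag{3.2}$$

Let $m_a$ be the posterior probability that $a$ is true. For a given $\eta$, let $\hat a$ be the first candidate, in a fixed order, with $\eta\le m_a\le1/2$, if there is one.

LEMMA 3.1. *Assume* (3.1), *$0<\eta\le1/3$ and $J\ge400L/\eta$, and set $r=\log\{(1-\eta)/\eta\}$. Then, with $c_1=1/40000$,*

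$$\Pr(\hat a\text{ exists and is true})\ge c_1\,rL/J .$$

PROOF. Let $t_l$ be the score of the true candidate $(l,U_l)$, and let $y_l$ be its posterior log odds. By (3.2),

$$y_l=t_l+h_l ,$$

where $h_l\in(-\infty,\infty]$ is a function of $U$, $V$, $\tau$ and the other scores. The variable $t_l$ is uniform on $[0,8J]$ and independent of all of these. Let $I_l$ be the indicator that $-r\le y_l\le0$, which is the event that $\eta\le m_{(l,U_l)}\le1/2$. We apply the second moment method to these events, and write $\beta=rL/(8J)$. Note that $J\ge1200$, $r\le J$ and $\beta\le1$.

*Step 1: the range of $h_l$.* Since $\mathrm E[1/m_{(l,U_l)}]\le M$, we have $\Pr(y_l<-7J)\le e^{-J}$. This event occurs if $h_l<-8J$ and $t_l\le J$. Hence $\Pr(h_l<-8J)\le8e^{-J}$.

Next let $\hat U_l$ maximize $u\mapsto m_{(l,u)}$, and consider the event $E=\{\hat U_l=U_l,\ t_l\le3J\}$. Let $\Pr'$ be the law under which $V$ is drawn from its conditional distribution given $U_{-l}$ only, while the hints are generated as before. Under $\Pr'$, given $U_l=u$, the observations have density $e^{\tau+s_{(l,u)}}$ relative to a law that does not depend on $u$. This density is at most $e^{4J}$ if $s_{(l,u)}\le 3J$. Consequently $\Pr'(E)\le e^{4J}/M\le e^{-J}$.

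By (3.1), $\mathrm{KL}(\Pr\|\Pr')\le J/100$, and the data processing inequality gives $J\Pr(E)\le J/100+\log2$. The event $E$ occurs if $h_l>-2J$ and $2J\le t_l\le3J$. It follows that $\Pr(h_l>-2J)\le8\Pr(E)\le1/10$.

*Step 2: false candidates.* For any $\zeta\in(0,1)$, conditioning on the observations shows that

$$
\begin{aligned}
\mathrm E\sum_a(1-x_a)1\{m_a\ge\zeta\}&=\mathrm E\sum_ax_a\frac{1-m_a}{m_a}1\{m_a\ge\zeta\}\\
&\le\frac L{8J}\int_{\log\zeta}^\infty e^{-y}\,dy=\frac L{8J\zeta}.
\end{aligned}\tag{3.3}
$$

The same bound holds for the posterior distribution that is given $U_l$ in addition.

Let $\Pi_l^1$ and $\Pi_l^0$ be $\Pi$ conditioned on the $l$th coordinate being equal to, respectively different from, its true value. Neither depends on $t_l$. Let $F_l$ be the event that $-8J\le h_l\le-2J$ and that every false candidate has probability less than $\eta$ under both $\Pi_l^1$ and $\Pi_l^0$.

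By (3.3), the requirement on $\Pi_l^1$ fails with probability at most $L/(8J\eta)$. Suppose that $h_l\le-2J$ and that the requirement on $\Pi_l^0$ fails. If also $t_l\le2J$, an independent event of probability $1/4$, then $\Pi\ge\Pi_l^0/2$ and some false candidate has $m_a\ge\eta/2$. By (3.3) this second type of failure has probability at most $L/(J\eta)$. Together with Step 1 we obtain $\Pr(F_l)\ge1/2$.

On $F_l$ the interval $[-r-h_l,-h_l]$ is contained in $[0,8J]$. Therefore

$$\mathrm E\sum_lI_l1_{F_l}\ge\beta/2,\qquad \mathrm E\sum_lI_l\le\beta. \tag{3.4}$$

If $I_l1_{F_l}=1$ for some $l$, then $\hat a$ exists. It is then also true, because $\Pi$ is a mixture of $\Pi_l^1$ and $\Pi_l^0$.

*Step 3: weakly correlated pairs.* Let $c_{ab}$ and $\varrho_{ab}$ be the posterior covariance and correlation of $x_a$ and $x_b$. For $l\ne l'$, let $\varrho$ be this correlation for the two true candidates, and fix all variables except $(t_l,t_{l'})$.

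By (3.2), the posterior law of the two indicators is an exponential family with natural parameter $(t_l,t_{l'})$. If its support lies on a line, then $I_lI_{l'}=0$ or $\varrho^2=1$. Otherwise the map $(t_l,t_{l'})\mapsto(y_l,y_{l'})$ is one-to-one. Differentiating the means gives the covariance matrix, so this map has Jacobian determinant $1-\varrho^2$. A change of variables yields

$$\Pr(I_lI_{l'}=1,\ \varrho^2\le1/2)\le2r^2/(8J)^2 .$$

These pairs contribute at most $2\beta^2$ to $\mathrm E(\sum_lI_l)^2$.

*Step 4: strongly correlated pairs.* If $m_a,m_b\le1/2$ and $\varrho_{ab}^2>1/2$, then $\mathrm E_\Pi x_ax_b\le m_a\le8c_{ab}^2/m_b$. The remaining pairs therefore contribute at most $8\,\mathrm EW$, where

$$W=\sum_{a,b}\frac{c_{ab}^2}{m_b}\,1\{m_a\le1/2,\ m_b\ge\eta\}.$$

We bound $\mathrm EW$ by letting $\tau$ increase, in the manner of the pinning arguments of [12, 14]. Generate the scores for $\tau=0$, and replace each finite false score by $-\infty$ at an independent standard exponential time. At time $\tau$ the scores have the required law. The number of true candidates is always $L$, so the posterior distribution given the history up to time $\tau$ is still (3.2).

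As a function of $\tau$, this posterior is a pure jump process with finitely many jumps. A candidate $a$ with finite score is removed at rate $1-m_a$. The posterior is then conditioned on $x_a=0$, so that $m_b$ changes by $\Delta_{ab}=-c_{ab}/(1-m_a)$. Moreover, $\sum_a(1-m_a)\Delta_{ab}=0$, because $\sum_ax_a$ is constant.

Let $f(x)=(x+\eta)\log(1+x/\eta)-x$ and $\Phi(\tau)=\mathrm E[\sum_bf(m_b)\mid\tau]$. By the preceding paragraph,

$$\Phi'(\tau)=\mathrm E\Big[\sum_{a,b}(1-m_a)\big\{f(m_b+\Delta_{ab})-f(m_b)-f'(m_b)\Delta_{ab}\big\}\,\Big|\,\tau\Big].$$

All terms are nonnegative, since $f''(x)=1/(x+\eta)$. If $m_a\le1/2$ and $m_b\ge\eta$, then $0\le m_b+\Delta_{ab}\le2m_b$, and $f''\ge1/(3m_b)$ on this range. Thus $\Phi'(\tau)\ge\mathrm E[W\mid\tau]/6$.

On the other hand, $f$ is convex and nonnegative with $f(0)=0$, so that $0\le\Phi\le Lf(1)\le3rL$. Averaging over $\tau\in[0,J]$, we find $\mathrm EW\le18rL/J=144\beta$.

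Steps 3 and 4 and (3.4) show that $\mathrm E(\sum_lI_l)^2\le\beta+2\beta^2+1152\beta\le1155\beta$. By (3.4) and the Cauchy–Schwarz inequality, $\sum_lI_l1_{F_l}$ is positive with probability at least $\beta/4620\ge c_1rL/J$. □

**4. Lower bounds.** We prove the lower bound in a Bayesian form, in which the rule is random as well.

PROPOSITION 4.1. *There exists a universal constant $c_2>0$ with the following property. For all $n\ge1$, $C\ge1$ and $0<\alpha\le1/4$, there exist a finite probability space $(\mathcal X_0,Q_0)$ and a random pair $(A,\phi)$ with finitely many values such that:*

(a) *$A$ is a subset of $\mathcal X_0$ with $Q_0(A)\ge e^{-C}$, and $\phi$ is a rule that selects indicator functions and ignores the order of the points.*

(b) *If, given $(A,\phi)$, the observed process has intensity $nQ_0(\cdot\mid A)$, then every randomized estimator $T$ based on $\phi$ and the process satisfies*

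$$\Pr\big(|T-\theta|>c_2\,\varepsilon(n,C,\alpha)\big)\ge9\alpha/8 .$$

The construction has two layers. The first hides many elements in such a way that the sample narrows each of them down to a short list, for all likely values of $N$. It is related to the random monotone functions of Talagrand [18]. The second layer spreads the messages of Section 3 thinly over the hidden elements.

4.1. *The model.* Let $R\ge1200$ and $\kappa\ge1$ be integers, to be chosen at the end, and set

$$L=\Big\lceil\Big(\frac{\sqrt n}{CR}\Big)^{1/2}\Big\rceil,\quad J=RL,\quad \eta=\frac{400}R,\quad H=6400\,LJ,\quad p=\frac1{4\kappa H},\quad\lambda=320000 .$$

Since $H\ge6400\sqrt n/C$, the nonnegative integers within distance $10\sqrt n$ of $n$ can be covered by $\lceil C\rceil$ disjoint runs of $1/p$ consecutive nonnegative integers. With probability at least $0.99$, the variable $N$ falls in one of the runs.

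To each run we attach $\kappa$ *groups*, each consisting of $H$ *blocks*. If $N^*$ is the largest integer in the run, then each of its blocks is a set of $\lceil\lambda(1-p)^{-N^*}\rceil$ elements. Let $\Omega$ be the disjoint union of all blocks. Let $\mathcal X_0$ be the collection of subsets of $\Omega$, and let $Q_0$ be the law of a subset that contains each element independently with probability $p$.

Choose a set $S$ by taking one element from every block, uniformly and independently, and let

$$A=\{z\in\mathcal X_0:\ z\cap S=\varnothing\}.$$

Then $-\log Q_0(A)=-|S|\log(1-p)\le2p\kappa H\lceil C\rceil\le C$.

Call an element of $\Omega$ a *survivor* if it belongs to none of $Z_1,\dots,Z_N$. Elements of $S$ always survive. Given $N$, the other elements survive independently with probability $(1-p)^N$. The likelihood of the sample depends on $S$ only through the condition that $S$ consists of survivors, so $N$ and the set of survivors are sufficient. If $N$ falls in a run whose blocks have size $d$, then $(1-p)^{1/p}\ge1/4$ implies that

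$$\lambda\le d(1-p)^N\le8\lambda. \tag{4.1}$$

4.2. *The side information.* The following is done independently for each group. Draw $U$ as in Section 3, independently of $S$, and generate its hints. Give every element $\omega$ of the group a *mark* $w(\omega)$, which is a vector of signs $w_a(\omega)$ indexed by the candidates. Given $(S,U)$, the marks are independent of each other and of the hints. They are uniform for $\omega\notin S$. For $\omega\in S$ they have density

$$g_U(w)=1+\frac12\sin\Big(L^{-1/2}\sum_{l=1}^Lw_{(l,U_l)}\Big)$$

relative to the uniform distribution. The sample is independent of the messages, marks and hints, given $S$. We reveal all marks and hints, both to the rule and to the estimator.

Condition on a value of $N$ in one of the runs, and consider a group of this run. Let $V$ consist of its survivors and all its marks. The groups are conditionally independent. Hence the posterior distribution of $U$, given the sample and everything revealed, is (3.2).

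LEMMA 4.1. *Conditionally on $N$, the pair $(U,V)$ satisfies* (3.1). *Furthermore, there exists a number $\mu\ge1/(5\sqrt L)$ such that, with conditional probability at least $1-3e^{-J}$, the group has at most $17\lambda H$ survivors and the sums $Y_a=\sum_\omega w_a(\omega)$ over its $H$ elements of $S$ satisfy*

$$|Y_a-H\mu x_a|<H\mu/4\qquad\text{for all candidates }a. \tag{4.2}$$

PROOF. Given $U$ the blocks are independent. The set $\Lambda$ of survivors of a block is independent of $U$, and given $(\Lambda,U)$ the hidden element is uniform on $\Lambda$. The marks of the block then have joint density

$$\bar g=|\Lambda|^{-1}\sum_{\omega\in\Lambda}g_U(w(\omega)).$$

Define $g_U^-$ and $\bar g^-$ in the same way, but omit the $l$th term inside the sine. These are probability densities that do not depend on $U_l$ and are bounded below by $1/2$. Under the uniform distribution, $g_U-g_U^-$ has mean zero and is bounded in absolute value by $1/(2\sqrt L)$. Thus

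$$\mathrm{KL}(\bar g\|\bar g^-)\le\int\frac{(\bar g-\bar g^-)^2}{\bar g^-}\le\frac1{2L|\Lambda|}.$$

The variable $|\Lambda|-1$ is binomial with parameters $d-1$ and $(1-p)^N$, so that $\mathrm E|\Lambda|^{-1}\le1/\lambda$ by (4.1). Conditional mutual information is bounded by the expected divergence from any law that does not depend on $U_l$. Summing over the blocks, we get

$$I(U_l;V\mid U_{-l})\le\frac H{2L\lambda}=\frac J{100}.$$

Under $g_U$ the sign $w_a$ has mean $\mu x_a$, where

$$\mu=\tfrac12\sin(L^{-1/2})\cos^{L-1}(L^{-1/2})\ge\frac1{5\sqrt L}.$$

By Hoeffding's inequality, (4.2) fails for a given $a$ with probability at most $2e^{-H\mu^2/32}\le2e^{-8J}$. There are $LM\le e^{7J}$ candidates.

Finally, the number of survivors of the group outside $S$ is binomial with mean at most $8\lambda H$. By the Chernoff bound [2] it exceeds $16\lambda H$ with probability at most $e^{-8\lambda H/3}\le e^{-J}$. □

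4.3. *The selection rule.* Suppose that $N$ falls in a run and that $\hat a$ exists in at least one of its groups. Take the first such group, let $\Gamma$ be the set of its survivors with $w_{\hat a}(\omega)=1$, and select

$$\phi_N(z)=1\{z\cap\Gamma=\varnothing\}.$$

In all other cases select $\phi_N=0$. For fixed marks and hints this is a selection rule as in Proposition 4.1(a). Only finitely many rules arise, since $\mathcal X_0$ and the runs are finite.

PROOF OF PROPOSITION 4.1. If a group is selected, then $|\Gamma\cap S|=(H+Y_{\hat a})/2$. Consequently

$$\theta=(1-p)^{|\Gamma\setminus S|}=F(Y_{\hat a}),\qquad F(y)=(1-p)^{|\Gamma|-(H+y)/2}.$$

The function $F$ is increasing and can be computed from the sample and the side information. Suppose that the event of Lemma 4.1 holds in all $\kappa$ groups of the run. Then, for $y\ge0$,

$$F'(y)\ge\frac p2(1-p)^{17\lambda H}\ge\frac p2\,4^{-5\lambda}.$$

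Set $\delta_*=4^{-5\lambda}\mu/(32\kappa)$. By (4.2), $\theta>F(H\mu/2)+\delta_*$ if $\hat a$ is true, and $\theta<F(H\mu/2)-\delta_*$ if $\hat a$ is false.

Given an estimator $T$, declare $\hat a$ true if $T>F(H\mu/2)$. On the preceding event, this decision is correct whenever $|T-\theta|\le\delta_*$. But $\hat a$ has posterior probability $m_{\hat a}\le1/2$, so every decision has posterior error probability at least $m_{\hat a}$. For each $N$ in a run, we conclude that

$$\Pr(|T-\theta|>\delta_*\mid N)\ge\mathrm E\big[m_{\hat a}1\{\text{a group is selected}\}\mid N\big]-3\kappa e^{-R}. \tag{4.3}$$

It remains to choose $R$ and $\kappa$.

First let $\alpha\le\alpha_0$, for a sufficiently small universal constant $\alpha_0$. Take $\kappa=1$ and

$$R=\Big\lceil\frac{c_1\log(1/\alpha)}{4\alpha}\Big\rceil .$$

The expectation in (4.3) is the conditional probability that $\hat a$ exists and is true. By Lemma 3.1 it is at least $c_1R^{-1}\log(R/400-1)$. As $\alpha\to0$ this is asymptotic to $4\alpha$, while $e^{-R}=o(\alpha)$. We can therefore choose $\alpha_0$ so that $R\ge1200$ and the right-hand side of (4.3) is at least $2\alpha$.

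Next let $\alpha_0<\alpha\le1/4$, and take $R=1200$, so that $\eta=1/3$. By Lemma 3.1, $\hat a$ exists in each group, independently, with probability at least $c_1\log2/1200$. With $\kappa=2\cdot10^8$, some group is selected with probability at least $0.9$. Since $m_{\hat a}\ge1/3$, the right-hand side of (4.3) is at least $0.29$.

In both cases, multiplying by $0.99$ gives $\Pr(|T-\theta|>\delta_*)\ge9\alpha/8$. Also in both cases, $\kappa$ is bounded and $R$ is at least a universal multiple of $\alpha^{-1}\log(1/\alpha)$. Because

$$\mu\ge\frac1{5\sqrt L}\ge\frac1{5\sqrt2}\Big\{1\wedge\Big(\frac{CR}{\sqrt n}\Big)^{1/4}\Big\},$$

we have $\delta_*\ge c_2\,\varepsilon(n,C,\alpha)$ for a universal $c_2>0$. □

PROOF OF THEOREM 1.1(ii). Since $Q$ is atomless, there exists a measurable map $\pi:\mathcal X\to\mathcal X_0$ with law $Q_0$ under $Q$. Take $P=Q(\cdot\mid\pi\in A)$, which has density at most $e^C$, and compose the rule with $\pi$. The conditional law of $Z_i$ given $\pi(Z_i)$ does not depend on $A$. Hence an estimator on $\mathcal X$ is a randomized estimator on $\mathcal X_0$.

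Suppose that each of the finitely many rules had an estimator satisfying (1.1) over these distributions, with $\delta=c_2\,\varepsilon(n,C,\alpha)$. Averaging over $(A,\phi)$ would then contradict Proposition 4.1. □

**5. Finite sample spaces.** The space $\mathcal X_0$ is very large. We now replace it by a random sample of $K$ of its points.

PROOF OF THEOREM 1.1(iii). We may assume that $\alpha\ge n^{-1/2}/4$. Indeed, at this value the rate (1.2) already equals 1, and (1.1) becomes more stringent as $\alpha$ decreases. Apply Proposition 4.1 with $(\log K)/4$ in place of $C$, so that $Q_0(A)\ge K^{-1/4}$. Write $\varepsilon'$ for the corresponding rate. It is at least $\varepsilon(n,\log K,\alpha)/\sqrt2$, and also at least $n^{-1/8}$.

Given $(A,\phi,N)$, consider two ways to generate a map $\pi:\{1,\dots,K\}\to\mathcal X_0$ and points $i_1,\dots,i_N$.

In the first experiment, $\pi(1),\dots,\pi(K)$ are i.i.d. from $Q_0$. The points are i.i.d. from the uniform distribution $P'$ on $\pi^{-1}(A)$, where $P'$ is arbitrary if this set is empty. For fixed $\pi$ this is a problem on $K$ points, with rule $\phi$ composed with $\pi$. Denote its target by $\theta'$.

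In the second experiment, we draw $Z_1,\dots,Z_N$ from $Q_0(\cdot\mid A)$ and draw $i_1,\dots,i_N$ uniformly without replacement. We set $\pi(i_j)=Z_j$ and draw the other values of $\pi$ from $Q_0$. (If $N>K$ any definition will do, as the bounds below are then trivial.) Here $(\pi,i_1,\dots,i_N)$ is generated from the sample without knowledge of $A$. Proposition 4.1 therefore applies to every estimator based on it and on $\phi$.

Let $\hat Q$ be the empirical measure of $\pi(1),\dots,\pi(K)$. In the second experiment, let $g:\mathcal X_0\to[0,1]$ be determined by $(A,\phi,Z_1,\dots,Z_N)$. Then, conditionally on these variables,

$$\mathrm E|\hat Qg-Q_0g|\le N/K+K^{-1/2}. \tag{5.1}$$

Since $\theta'\hat Q(A)=\hat Q(\phi_N1_A)$ and $\theta\,Q_0(A)=Q_0(\phi_N1_A)$, it follows that

$$\mathrm E|\theta'-\theta|\le2K^{1/4}(n/K+K^{-1/2})\le4K^{-1/4}.$$

Thus $|\theta'-\theta|>c_2\varepsilon'/2$ with probability at most $8c_2^{-1}n^{1/8}K^{-1/4}$.

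On the support of the second experiment, the ratio of the probabilities under the first and second experiments is

$$\prod_{j<N}\Big(1-\frac jK\Big)\Big(\frac{Q_0(A)}{\hat Q(A)}\Big)^N\ge1-\frac{N^2}K-N\,\frac{|\hat Q(A)-Q_0(A)|}{Q_0(A)}.$$

By (5.1), the total variation distance between the two experiments is at most

$$\mathrm E\big[N^2/K+NK^{1/4}(N/K+K^{-1/2})\big]\le5nK^{-1/4}.$$

If $K\ge K_0n^6$ with $K_0$ sufficiently large, then this distance and the preceding probability are both less than $n^{-1/2}/64\le\alpha/16$. Hence, in the first experiment, every estimator that is given $\phi$ and $\pi$ satisfies

$$\Pr(|T-\theta'|>c_2\varepsilon'/2)>\alpha .$$

The pair $(\phi,\pi)$ has finitely many values, and the assertion follows by averaging, as in the proof of (ii). □
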